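# Empty Bands and the Viscosity of a Multichannel One-Dimensional Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bulk viscosity of a one-dimensional gas of spinless fermions with several occupied bands has been predicted to grow as $1/T$ at low temperature. We analyze the linearized Boltzmann equation for any number of channels, keeping all two-particle collisions and the full parabolic spectrum. We show that the $1/T$ law generically fails in a finite range of chemical potentials below each new band threshold. There the lowest empty band, despite its exponentially small population, gives a viscosity proportional to $1/T^2$, with a coefficient that we obtain in closed form. We also prove that no faster divergence is possible, and that the $1/T$ law holds when particles in the empty bands can decay one at a time. In a hard-wall wire, the new regime covers at least a quarter of the two-channel range of chemical potentials.

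---

In one dimension, two colliding particles of equal mass can only keep or trade their momenta. A single-band Fermi gas must therefore relax through three-particle collisions [1]. These are slow, and the bulk viscosity $\zeta$ diverges as the temperature $T$ is lowered [2]. Quantum wires and elongated atomic traps, however, have several bands of transverse motion. A collision can then convert transverse energy into longitudinal energy, and two-particle scattering becomes effective.

DeGottardi and Matveev studied the viscosity of such a gas in the relaxation time approximation and found $\zeta\propto1/T$ for two or more occupied bands [3]. They later solved the two-channel problem numerically for a linearized spectrum and tabulated the coefficient of $1/T$ [4]. Both calculations, like a recent application to hydrodynamic drag [5], retain only the occupied bands. This seems safe, because the other bands are almost empty. Can they nevertheless matter?

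We find that they can dominate. A slowly relaxing population contributes to $\zeta$ in proportion to $n\tau/T$, where $n$ is its density and $\tau$ its lifetime. This is the Mandelstam–Leontovich mechanism [6]. Its importance for exponentially dilute species is known from scalar field theory and the pion gas [7,8]. In the present problem, a particle at the bottom of the lowest empty band is often unable to leave it except together with a second such particle. Then $1/\tau\propto n$, and the small density cancels. The Pauli principle suppresses the collision of two slow identical fermions by a further factor of $T$, so that $\zeta\propto1/T^2$. We establish this law, and its coefficient, by deriving matching upper and lower bounds.

We set $\hbar=1$ and consider finitely many bands, with energies

$$
\xi_i(p)=\frac{p^2}{2m}+\Delta_i-\mu,\qquad \Delta_1<\Delta_2<\cdots, \tag{1}
$$

measured from the chemical potential $\mu$. The lowest $N\ge2$ bands are occupied and have Fermi velocities $v_i$. We take $T\to0$ at fixed $\mu\ne\Delta_i$. Below, $C$, $c$, and $K$ denote positive constants that do not depend on $T$ or on the distribution function.

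A collision connects the states $s_1=(i,P+k)$ and $s_2=(j,P-k)$ with $s_3=(i',P+k')$ and $s_4=(j',P-k')$. Energy conservation gives $k'^2=k^2+m(\Delta_i+\Delta_j-\Delta_{i'}-\Delta_{j'})$, and we label the pairs so that $|k'|\ge|k|$. We omit reactions forbidden by symmetry and collisions that leave both states unchanged. Counting each collision once, the equilibrium rate per unit length is

$$
dR=\gamma(k)\,F\,\frac{dp_1\,dp_2}{(2\pi)^2},\qquad F=\prod_{a=1}^4\frac1{2\cosh[\xi(s_a)/2T]}. \tag{2}
$$

Here $\gamma$ is the rate coefficient of the reaction, and $F$ equals the usual product $f_1f_2(1-f_3)(1-f_4)$ of Fermi functions. It obeys

$$
\tfrac1{16}e^{-W/T}\le F\le e^{-W/T},\qquad W=\tfrac12\sum_a|\xi(s_a)|. \tag{3}
$$

Two reactions have a special role. One is the *swap* $(i,p)+(j,q)\leftrightarrow(i,q)+(j,p)$. The other is the *pair transfer* $j+j\leftrightarrow i+i$, with $j>i$. Its amplitude is $V_{ij}(k'-k)-V_{ij}(k'+k)$, where $V_{ij}(q)$ is the Fourier transform of the interband matrix element of the interaction [4]. The golden rule gives

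$$
\gamma_{ji}(k)=\frac{m}{2k'}\,|V_{ij}(k'-k)-V_{ij}(k'+k)|^2=g_{ji}k^2+o(k^2), \tag{4}
$$

where $g_{ji}=2m|V_{ij}'(\kappa_{ji})|^2/\kappa_{ji}$ and $\kappa_{ji}=\sqrt{2m(\Delta_j-\Delta_i)}$.

We make the following assumptions about the interaction. All coefficients $\gamma$ are continuous, independent of $T$, invariant under reversal of all momenta, and bounded by a power of $1+|k|$. (Where the Born rate diverges as $k'\to0$, it is understood to be cut off by unitarity.) The coefficients of swaps and pair transfers involving band 1 have only isolated zeros and are bounded below by a power of $|k|$ at large $|k|$. Finally, $g_{j1}>0$ for empty bands $j$, and $\gamma_{j1}(mv_j)>0$ for occupied bands $j\ge2$.

A velocity gradient drives the occupation numbers at the rate $\dot n_i=(\partial_xu/T)\,Y_i$. Substituting the local equilibrium distribution into $\partial_t+(p/m)\partial_x$, as in Ref. [3], gives

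$$
Y_i(p)=2f_i(1-f_i)\,(a+b\,\xi_i-\Delta_i). \tag{5}
$$

The constants $a$ and $b$ are fixed by conservation of particle number and energy, $(Y,1)=(Y,\xi)=0$, where $(Y,\phi)=\sum_i\int Y_i\phi_i\,dp/2\pi$. Thus $a+b\xi$ is the least-squares fit to $\Delta_i$ with weight $f(1-f)$. At a given energy, the mean of $\Delta_i$ is weighted by the densities of states, and as $T\to0$ the fit approaches the tangent to this mean:

$$
a\to\bar\Delta(\mu)=\frac{\sum_{i\le N}\Delta_i/v_i}{\sum_{i\le N}1/v_i},\qquad b\to\frac{d\bar\Delta}{d\mu}\le0. \tag{6}
$$

The term $b\xi$ is negligible near the Fermi level, but it must be kept in an empty band.

We write the correction to the distribution function as $f(1-f)\phi$. The rate of entropy production is

$$
Q[\phi]=\int dR\;G^2,\qquad G=\phi(s_1)+\phi(s_2)-\phi(s_3)-\phi(s_4). \tag{7}
$$

The viscosity is defined by $\zeta(\partial_xu)^2=TQ$, evaluated on the solution of the Boltzmann equation. The standard variational principle [9] expresses it as

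$$
\zeta=\frac1T\,\sup_\phi\frac{(Y,\phi)^2}{Q[\phi]}. \tag{8}
$$

By reflection symmetry we need only consider functions even in $p$. Adding $\alpha+\beta\xi$ to $\phi$ changes neither $(Y,\phi)$ nor $Q$.

The behavior of Eq. (8) depends on how particles leave the empty bands. We say that an empty band $j$ *decays* if a particle at $(j,0)$ can collide, with $\gamma>0$, with a particle below $\mu$ and produce two particles above $\mu$. Let $\ell=N+1$ be the lowest empty band, and let $\delta=\Delta_\ell-\mu$. We call this band *metastable* if every collision involving $(\ell,0)$, other than pair transfer into an occupied band, has $W>2\delta$.

We shall prove that, at low temperature,

$$
c/T\le\zeta\le C/T^2 \tag{9}
$$

in all cases, and that $\zeta\le C/T$ if every empty band decays. If band $\ell$ is metastable and the bands above it decay, then

$$
\boxed{\;\zeta=\frac{4\theta\Lambda^2}{m\,g\,T^2}\,[1+o(1)],\qquad \Lambda=\Delta_\ell-\bar\Delta-\delta\,\frac{d\bar\Delta}{d\mu}.\;} \tag{10}
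$$

Here $\Lambda>0$, $g=\sum_{i\le N}g_{\ell i}$, and

$$
\theta=\frac{J}{1-J}\approx1.904,\qquad J=\sqrt{\frac{\pi e}{2}}\;\mathrm{erfc}\frac1{\sqrt2}. \tag{11}
$$

Without the condition on the higher bands, Eq. (10) remains a lower bound. Metastability alone therefore implies that $\zeta$ is of order $T^{-2}$.

We begin with the bottom of band $\ell$. Let $D$ be a small fixed interval $|p|<p_0$ in this band. Let $n=\int_De^{-\xi/T}dp/2\pi$, and let $\langle\cdots\rangle$ denote the corresponding Maxwellian average over $D$. Pair transfers out of $D$ create particles with $\xi$ close to $\delta$, which are not Pauli blocked. Equations (2) and (4) then give

$$
Q_D[\phi]\equiv\int_{p,q\in D}dR\,[\phi(p)+\phi(q)]^2=(1+\epsilon)\,\frac{gn^2}{2}\,B[\phi], \tag{12}
$$

$$
B[\phi]=\tfrac14\big\langle\!\big\langle(p-q)^2[\phi(p)+\phi(q)]^2\big\rangle\!\big\rangle=\tfrac12\langle\omega\phi^2\rangle+\langle\phi\rangle\langle p^2\phi\rangle. \tag{13}
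$$

The integral in Eq. (12) runs over pair transfers into the occupied bands. We have defined $\sigma^2=\langle p^2\rangle$ and $\omega=p^2+\sigma^2$. The symbol $\epsilon$ stands for an error that vanishes, uniformly in $\phi$, when $T\to0$ and then $p_0\to0$.

The form $B$ can be treated exactly for any even weight. Put $J=\langle\sigma^2/\omega\rangle<1$ and $\theta=J/(1-J)$. We have

$$
4\sigma^2\langle\phi\rangle\langle p^2\phi\rangle\ge-\langle(\sigma^2-p^2)\phi\rangle^2\ge-\sigma^2(4J-2)\langle\omega\phi^2\rangle,
$$

where the second step is the Cauchy–Schwarz inequality. Hence

$$
B[\phi]\ge(1-J)\langle\omega\phi^2\rangle. \tag{14}
$$

Direct substitution shows that the bounded function

$$
\phi_*(p)=\frac{(1+\theta)\,\sigma^2}{p^2+\sigma^2}-\frac\theta2 \tag{15}
$$

satisfies $\langle\phi_*\rangle=\theta/2$ and $\omega\phi_*+\langle\phi_*\rangle p^2+\langle p^2\phi_*\rangle=2\sigma^2$. The bilinear form associated with $B$ therefore obeys $B(\phi_*,\phi)=\sigma^2\langle\phi\rangle$. It follows that $\langle\phi\rangle^2\le\theta B[\phi]/2\sigma^2$, with equality for $\phi_*$.

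For the Maxwellian weight, $\sigma^2/mT\to1$, and $J$ tends to the value in Eq. (11). By Eq. (5), the contribution of $D$ to $(Y,\phi)$ is $-2\Lambda n\langle\phi\rangle+o(1)\,n\langle\phi^2\rangle^{1/2}$. Equation (14) controls the error term, and we obtain

$$
(Y,\phi)_D^2\le(1+\epsilon)\,\frac{4\theta\Lambda^2}{mgT}\,Q_D[\phi], \tag{16}
$$

with asymptotic equality for $\phi_*$. The density $n$ has dropped out. An inequality of the same form holds at the bottom of every other empty band.

The lower bounds now follow from trial functions. Suppose that band $\ell$ is metastable, and take $\phi=\phi_*$ on $D$ and $\phi=0$ elsewhere. Collisions with bounded $W$ form a compact set. For small $p_0$, every collision that involves $D$ and is not counted in $Q_D$ therefore has $W\ge2\delta+c$. This includes pair transfers whose second particle lies outside $D$. The total rate of these collisions is exponentially smaller than $Q_D[\phi_*]\propto T^2e^{-2\delta/T}$. Equations (8) and (16) then give Eq. (10) as a lower bound.

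For the lower bound in Eq. (9), take $\phi=1$ in band 1 and $\phi=0$ elsewhere. Then $(Y,\phi)\simeq2T(\bar\Delta-\Delta_1)/\pi v_1$. Also $Q\le CT^2$, because $F\le e^{-[|\xi(s_1)|+|\xi(s_2)|]/2T}$. Thus $\zeta\ge c/T$.

The upper bounds require more work. The relaxation rates are not bounded away from zero [4], and we must exclude bottlenecks among hot particles and deep holes. We do so by bounding

$$
S(E)=\sum_i\int_{|\xi_i|\le E}\phi_i^2\,dp
$$

in terms of $Q$. We fix $\alpha$ and $\beta$ by requiring $\phi$ to be orthogonal to $1$ and $\xi$ on the set $|\xi|\le T$.

The basic estimate uses Galilean invariance. Let $\|\phi\|^2_{s,\rho}$ be the integral of $\phi^2$ over momenta within $\rho$ of the state $s$. Choose a collision involving $s$ with $k\neq0$ and $\gamma>0$, and denote its other three states by $s'$. Then $\phi(s)^2\le4G^2+4\sum_{s'}\phi(s')^2$. We integrate this inequality over the momentum of $s$ at fixed $k$, which shifts all four momenta rigidly. We then average over an interval of $k$ of half-width $\rho$. Since $|dk'/dk|\le1$, Eqs. (2) and (3) give

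$$
\|\phi\|^2_{s,\rho}\le4\sum_{s'}\|\phi\|^2_{s',3\rho}+\frac{C\,e^{W_{\max}/T}}{\rho\,\gamma_{\min}}\,Q, \tag{17}
$$

where the extrema are taken over the collisions used.

Call a state $s$ with energy $\xi\ne0$ *reducible* if, for some $\rho,c>0$,

$$
\|\phi\|^2_{s,\rho}\le C\,S(|\xi|-c)+C\,e^{2(|\xi|-c)/T}Q. \tag{18}
$$

This holds whenever finitely many applications of Eq. (17), all with $W<2|\xi|$, lead from $s$ to states closer to the Fermi level. In particular, the bottom of a decaying band is reducible: in the decay, the other three values of $|\xi|$ add up to $\xi(s)$, and $W=\xi(s)$. We now show that every state with $\xi\neq0$ that is not the bottom of an empty band is also reducible. In each case $k$ can be varied slightly, so isolated zeros of $\gamma$ are harmless.

Consider the transfer $j+j\leftrightarrow1+1$, with $k,k'>0$. Let $\bar\xi$ be the mean energy of its four states, and put $t=Pk'/m\bar\xi$ and $r=k/k'<1$. For $0\le t\le1$, the energies and the value of $W$ are exactly

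$$
\bar\xi(1\pm t)\ \text{ in band }1,\qquad \bar\xi(1\pm rt)\ \text{ in band }j,\qquad W=2|\bar\xi|. \tag{19}
$$

A state of band 1 at or above the bottom of band 2 can be taken as $\bar\xi(1+t)$, with $j=2$ and small $t>0$. The other three states are then closer to the Fermi level, and $W<2|\xi|$. Such a state is therefore reducible.

A state of band $j\ge2$, other than the bottom of an empty band, can be taken as $\bar\xi(1+rt)$ with arbitrarily small $t>0$. Its partner in band $j$ is closer to the Fermi level, and again $W<2|\xi|$. As $t\to0$, the two states in band 1 approach states of the same energy $\xi$, for which Eq. (18) has just been established. Hence this state is reducible too.

There remain the holes of band 1 below the bottom of band 2. Let $\Delta=\Delta_2-\Delta_1$. If $|\xi|>\Delta/2$, we use a swap with a state $(2,q)$ for which $\xi_2(q)=-\xi_1(q)=\Delta/2$. The other three states have $|\xi|$ equal to $|\xi+\Delta|$, $\Delta/2$, and $\Delta/2$, and all are closer to the Fermi level.

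If $|\xi|\le\Delta/2$, write the momentum of the hole as $\kappa_{21}(1-x)$ and put $h=(\mu-\Delta_2)/\Delta$. Then $|\xi|/\Delta=h+2x-x^2$, so $0<x<1/3$. In the transfer to band 2 with $k=0$, the partner of the hole has energy $(2x+x^2-h)\Delta$. Both states in band 2 have energy $(x^2-h)\Delta$ and are closer to the Fermi level than the hole. Moreover,

$$
W\le(2h+2x+x^2)\Delta<2|\xi|.
$$

We apply Eq. (17) to this collision with a small $k>0$. We then apply it to the partner, with a slightly larger $k$. The second step replaces the partner by a hole slightly shallower than the original one, and by two more states in band 2 close to the previous ones. This completes the list of cases.

Near the Fermi level these estimates are uniform. There $r\to v_j/v_1$, and $\gamma_{j1}$ is bounded below. We can use Eq. (19) with $t=1/2$ for states of band 1, and with a sufficiently small fixed $t$ for the other occupied bands, followed by the step for band 1. We take $\rho$ to be a small fixed multiple of $|\xi|$. All final energies, and all values of $W/2$, are then smaller than $|\xi|$ by a fixed factor. Covering the shell $(1-\eta)E\le|\xi|\le E$ by a bounded number of intervals gives, for some $\eta,E_0>0$,

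$$
S(E)\le C\,S\big((1-\eta)E\big)+CE^{-1}e^{2(1-\eta)E/T}Q,\qquad E\le E_0.
$$

Iterating this inequality of order $\ln(E/T)$ times, we find

$$
S(E)\le C\,(E/T)^K\Big[S(T)+T^{-1}e^{2(1-\eta)E/T}Q\Big],\qquad T\le E\le E_0. \tag{20}
$$

We next show that, for sufficiently small $T$,

$$
S(T)\le C\,Q/T. \tag{21}
$$

The argument is a version of the usual compactness method for collision operators [10]. If Eq. (21) failed, there would be a sequence $T\to0$ and functions $\phi$ with $S(T)=T$ and $Q=o(T^2)$. Regard $\phi_i$ as a function of $\xi/T$. By Eq. (20), these functions are bounded in mean square on every finite interval. In the variables $x=\bar\xi/T$ and $y=P/T$, the measure $dR$ for $j+j\leftrightarrow1+1$ is of order $T^2dx\,dy$ on bounded sets. Hence $G\to0$ in mean square on such sets, while the four scaled energies tend smoothly to $x\pm v_1y$ and $x\pm v_jy$.

Fix any one of the four energies and average $G$ over $y$ with a smooth weight of compact support. Because $0<v_j<v_1$, each of the other three energies has a nonzero derivative with respect to $y$ and can serve as the integration variable. Thus $\phi_i$ equals a sum of integrals of $\phi$ with uniformly smooth kernels, plus a term that tends to zero. A subsequence therefore converges in mean square on finite intervals to smooth functions $\chi_i$, which obey

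$$
\chi_1(x+v_1y)+\chi_1(x-v_1y)=\chi_j(x+v_jy)+\chi_j(x-v_jy).
$$

Setting $y=0$ gives $\chi_j=\chi_1$. Two derivatives in $y$ then give $(v_1^2-v_j^2)\chi_1''=0$. The limit is thus the same linear function in all occupied bands, and it vanishes by our choice of $\alpha$ and $\beta$. This contradicts $S(T)=T$ and proves Eq. (21).

We can now move away from the Fermi level. We claim that, for every fixed $E>0$,

$$
S(E)\le C_E\,e^{2E/T}Q. \tag{22}
$$

Equations (20) and (21) establish this for $E\le E_0$. Suppose it holds for all $E<E_*$. There are finitely many states with $|\xi|=E_*$. For each reducible one, Eq. (18) gives

$$
\|\phi\|^2_{s,\rho}\le C\,e^{2(|\xi(s)|-c)/T}Q. \tag{23}
$$

The only other possibility is the bottom of an empty band $j$. In that case, for $E$ slightly above $E_*$, we apply Eq. (14) with a uniform weight on the interval $\xi_j(p)\le E$. Transfers from this interval into band 1 have $\gamma\ge c(p-q)^2$ and $W\le2E$. Their products lie near the reducible states $(1,\pm\kappa_{j1})$, which have energy $E_*$. Writing $\phi(p)+\phi(q)=G+\phi(s_3)+\phi(s_4)$ and using Eq. (23), we bound the integral of $\phi_j^2$ over the interval by $C_Ee^{2E/T}Q$. In either case Eq. (22) extends beyond $E_*$. It therefore holds for all $E$, and Eq. (23) holds for every reducible state.

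At high energies we let the particle collide with the state $(1,0)$. We use a swap if it is in a band $j\ge2$, and a transfer into band 2 if it is in band 1. In both cases the fast product has energy at most $\xi-\Delta$, the other two states have bounded energy, and $W\le\xi+C$. Equation (17) with $\rho=c/|p|$ gives

$$
S(E)\le C\,S(E-\Delta/2)+CE^Ke^{(E+C)/T}Q
$$

for $E$ above a sufficiently large $E_1$. Iterating down to $E_1$ costs a factor $e^{CE}$, independent of $T$. With Eq. (22), this yields $S(E)\le Ce^{3E/2T}Q$ for $E\ge2E_1$ and small $T$.

We are ready to bound $(Y,\phi)$. Let $A$ be the set of all states except the intervals $|p|<p_0$ in those empty bands that do not decay. We use $|Y|\le C(1+|\xi|)e^{-|\xi|/T}$ and the Cauchy–Schwarz inequality. By Eqs. (20) and (21), the $\nu$th energy shell of width $T$ below $E_0$ contributes at most $C\nu^{K/2}e^{-\eta\nu}\sqrt Q$, which is summable. The part of $A$ with $E_0\le|\xi|\le2E_1$ is compact, so it is covered by finitely many small intervals obeying Eq. (23). Its contribution is exponentially small compared with $\sqrt Q$, as is that of the higher energies. Therefore

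$$
|(Y,\phi)_A|\le C\sqrt Q. \tag{24}
$$

If every empty band decays, $A$ contains all states, and Eq. (8) gives $\zeta\le C/T$.

For each excluded interval $D$, the triangle inequality gives

$$
\sqrt{Q_D}\le\sqrt Q+\Big(\int_{p,q\in D}dR\,[\phi(s_3)+\phi(s_4)]^2\Big)^{1/2}.
$$

If $D$ lies in band $j$, these collisions have $F\le e^{-2(\Delta_j-\mu)/T}$. For small $p_0$, their products lie in the neighborhoods covered by Eq. (23) for states of energy $\Delta_j-\mu$. The last term is thus at most $Ce^{-c/T}\sqrt Q$, and

$$
Q_D\le[1+o(1)]\,Q. \tag{25}
$$

Equations (16), (24), and (25) give $(Y,\phi)^2\le CQ/T$, which is the upper bound in Eq. (9). If $\ell$ is the only band that does not decay, they give $(Y,\phi)^2\le(1+\epsilon)(4\theta\Lambda^2/mgT)\,Q$. This matches the lower bound and completes the derivation of Eq. (10).

Metastability is the generic situation just below a threshold. At $\mu=\Delta_\ell$ the Fermi momenta are $\kappa_{\ell i}$. Suppose that none of them is the sum of two others or twice another. A collision with $W=0$ has all four states at Fermi points or at $(\ell,0)$. Momentum conservation then excludes collisions with one or three states in band $\ell$. With two such states, it allows only pair transfer or a collision that changes nothing. All other collisions involving band $\ell$ therefore have $W\ge W_0$ for some $W_0>0$. Since $|\partial W/\partial\mu|\le2$, they still have $W>2\delta$ for $0<\delta<W_0/4$, and the band is metastable throughout this range.

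For two occupied channels, the condition on the Fermi momenta is simply $v_1\ne2v_2$ at threshold. In this case $\bar\Delta=\mu-mv_1v_2/2$, and Eq. (10) becomes

$$
\zeta\simeq\frac{\theta}{m(g_{31}+g_{32})T^2}\left[mv_1v_2+\delta\,\frac{v_1^2+v_2^2}{v_1v_2}\right]^2. \tag{26}
$$

As an example, consider a planar wire with hard walls. In units where $\xi_i=p^2+i^2-\mu$, two channels are occupied for $4<\mu<9$. Reflection symmetry requires the four band indices in a collision to have an even sum, and we assume that the allowed coefficients have only isolated zeros. A collision $(j,0)+(i,x-y)\to(i',x)+(j',-y)$ obeys $2xy=j^2+i^2-i'^2-j'^2$. Every band $j\ge4$ decays, because its particle can drop to band $j-2$ on colliding with a particle of band 2, with $x\approx y\approx\sqrt{2j-2}$.

For band 3, $W-\delta$ is at least the total depth of the two products below $\mu$. At fixed $xy$, this depth is concave in $x^2$ while both products are below $\mu$, so it is smallest when one of them is at its Fermi point. We find the following bounds.

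| Reaction | $xy$ | Lower bound on $W-\delta$ |
|---|---|---|
| $3+2\to1+2$ | 4 | $\mu-4-16/(\mu-1)$ |
| $3+1\to1+1$ | 4 | $\mu-1-16/(\mu-1)$ |
| $3+1\to2+2$ | 1 | $\mu-4-1/(\mu-4)$ |
| swap with band 1 or 2 | 0 | $\mu-4$ |

Collisions involving higher bands have $W\ge16-\mu>2\delta$. The remaining reaction, $3+3\leftrightarrow1+3$, has $W\ge2\delta$. Equality would require both particles on the left to be at rest and the state $(1,\pm2)$ to lie at or above $\mu$, which is impossible for $\mu>5$. The first row of the table is the most restrictive. Comparing it with $\delta=9-\mu$ shows that Eq. (26) holds for

$$
\tfrac14\big(15+\sqrt{249}\big)\approx7.695<\mu<9. \tag{27}
$$

On the other hand, band 3 decays through $3+2\to1+2$ when $(\mu-1)(\mu-4)<16$, as one sees by taking $x$ slightly above $\max(2,\sqrt{\mu-1})$. Thus $\zeta$ is of order $1/T$ for $4<\mu<6.77$. Between these two ranges we have established only Eq. (9).

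To summarize, the low-temperature viscosity of a multichannel gas is not determined by its Fermi points alone. The $1/T$ law of Refs. [3,4] holds when the empty bands decay. When the lowest of them is metastable, its contribution is larger by a factor of order the Fermi energy divided by $T$.

This conclusion survives additional scattering that conserves the population of band $\ell$, such as three-particle collisions that redistribute momentum within it. Such processes can only increase $Q$, so the upper bound remains valid. They do not affect the trial function equal to 1 on band $\ell$ and zero elsewhere. For $\delta<W_0/4$, this function gives Eq. (10) as a lower bound with $\theta$ replaced by 1. However strong these processes are, they reduce the coefficient of $T^{-2}$ by less than a factor of two.

Our results are statements about kinetic theory, in which the limit of weak interactions is taken before $T\to0$. They do not describe the gaps that interactions can open at much lower temperatures [11]. Two estimates indicate where the effect could be sought. The products of pair transfer are unblocked when $T\ll\delta^2/mv_1^2$. The empty band contributes its full viscosity at frequencies below its relaxation rate, which is of order $mgTn\propto T^{3/2}e^{-\delta/T}$. Slow flows in spin-polarized wires, or slow breathing modes of polarized atomic gases, are therefore the natural probes. In either setting, tuning the density toward the next threshold should change the exponent of $\zeta(T)$ before a new channel opens.

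---

[1] A. Imambekov, T. L. Schmidt, and L. I. Glazman, Rev. Mod. Phys. **84**, 1253 (2012).

[2] K. A. Matveev and M. Pustilnik, Phys. Rev. Lett. **119**, 036801 (2017).

[3] W. DeGottardi and K. A. Matveev, Phys. Rev. B **97**, 045135 (2018); arXiv:1709.10181.

[4] W. DeGottardi and K. A. Matveev, Phys. Rev. B **99**, 245121 (2019); arXiv:1904.07389.

[5] A. Levchenko, *Hydrodynamic fluctuations in Luttinger liquids*, arXiv:2610.37301.

[6] L. D. Landau and E. M. Lifshitz, *Fluid Mechanics*, 2nd ed. (Pergamon, Oxford, 1987), §81.

[7] S. Jeon, Phys. Rev. D **52**, 3591 (1995).

[8] E. Lu and G. D. Moore, Phys. Rev. C **83**, 044901 (2011); arXiv:1102.0017.

[9] J. M. Ziman, *Electrons and Phonons* (Clarendon, Oxford, 1960), Chap. 7.

[10] H. Grad, in *Rarefied Gas Dynamics*, edited by J. A. Laurmann (Academic, New York, 1963), Vol. 1, p. 26.

[11] J. S. Meyer, K. A. Matveev, and A. I. Larkin, Phys. Rev. Lett. **98**, 126404 (2007).
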